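# Sharp wavenumber dependence of posterior stability in Bayesian shape inversion, with and without trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijpers and Scarabosio proved that the posterior for the shape of a nontrapping penetrable scatterer is locally Lipschitz in the data, with a constant of order $k\exp(Ck^2)$ at wavenumber $k$. We replace this constant by $Ck$ and prove that linear growth is optimal, in both the Hellinger and the 1-Wasserstein distance. We then prove the linear bound for all positive material parameters, including quasi-resonant ones. It holds at every wavenumber if the prior allows the size of the scatterer to vary, and at most wavenumbers for every prior. Finally, we show that without a condition on the prior, exponential instability can occur at exceptional wavenumbers.

## 1. Setting and results

### 1.1 The problem

We use the model of [KS], normalised so that the exterior material parameters equal 1. Fix $d\in\{2,3\}$, $0<a<R$ and $\alpha,n>0$, and let $k\ge1$.

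Let $\mathcal R$ be the set of positive Lipschitz functions $r$ on $S^{d-1}$ with $\max r<a$. Lipschitz constants on the sphere refer to geodesic distance. Let $D_r$ be the star-shaped domain with radial function $r$. Put $(\alpha_r,n_r)=(\alpha,n)$ in $D_r$ and $(1,1)$ outside.

The incident field $u^i\in H^1(B_R)$ solves $(\Delta+k^2)u^i=0$. The scattered field $u_r$ is an outgoing solution of the same equation outside $\overline{D_r}$, and the total field $u_r^T=u^i+u_r$ satisfies
$$\nabla\cdot(\alpha_r\nabla u_r^T)+k^2n_ru_r^T=0\quad\text{in }B_R .$$

Write $\|v\|_k^2=\|\nabla v\|_{L^2}^2+k^2\|v\|_{L^2}^2$, on $B_R$ unless another domain is indicated. The observation operator $\mathcal O=(\mathcal O_j)_{j=1}^K:H^1(B_R)\to\mathbb R^K$ is bounded and real-linear. Let $\|\mathcal O\|_k^2$ be the sum of the squared dual norms of its components. Set
$$\mathcal G(r)=\mathcal O(u_r),\qquad N=\|\mathcal O\|_k\,\|u^i\|_k .$$
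For a plane wave, $N$ is a constant multiple of $k\|\mathcal O\|_k$.

The prior $\mu_0$ is the law of
$$r=r_0+\sum_{j\ge1}\beta_jY_j\psi_j,\qquad \|\psi_j\|_{C^{0,1}}=1,\qquad 0<\beta:=\sum_j|\beta_j|<\min r_0, \tag{1}$$
where the $Y_j$ are independent and uniform on $[-1,1]$. Its support $X$ is compact in $C^{0,1}$, and we assume $X\subset\mathcal R$. The noise is Gaussian with covariance $\Sigma$, whose least eigenvalue is $\lambda>0$. The posterior is
$$\mu^\delta(dr)\propto\exp\big(-\tfrac12|\Sigma^{-1/2}(\delta-\mathcal G(r))|^2\big)\,\mu_0(dr).$$

Let $L_H(\gamma)$ and $L_W(\gamma)$ be the best Lipschitz constants of $\delta\mapsto\mu^\delta$ on $\{|\delta|\le\gamma\}$. The first refers to the Hellinger distance $2^{-1/2}\|\sqrt p-\sqrt{p'}\|_{L^2}$, and the second to the 1-Wasserstein distance over $(X,\|\cdot\|_{C^{0,1}})$. Put
$$L(\gamma)=\max\{L_H(\gamma),\,L_W(\gamma)/\beta\}.$$

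### 1.2 Previous results

To my knowledge, the best result for this problem is [KS, Theorem 4.3]:
$$L_H(\gamma)\le CQe^{Q^2/2},\qquad L_W(\gamma)\le C\beta Qe^{Q^2},\qquad Q=\lambda^{-1}(\gamma+CN). \tag{2}$$
It is proved in two nontrapping cases:

- $\alpha=1$ and $n<1$;
- $n<1<\alpha$, the radii are uniformly $C^{2,1}$, and $\mathcal O$ sees only the complement of the tube swept out by the possible interfaces.

The exponential factors come from dividing by the evidence, as in the general stability theory [St, Sp, CL]. Dolera and Mainini [DM] instead bound Lipschitz constants of posteriors by differentiating in the data. We use that idea too.

For other material parameters, the solution operator can grow faster than every power of $k$ [PV, Ca, MS]. For each fixed scatterer, Lafontaine, Spence and Wunsch [LSW] bound the cut-off resolvent by $Ck^{5d/2+\varepsilon}$ outside a set of wavenumbers of small measure. The nontrapping bound is $C/k$. In smooth trapping geometries the nontrapping bound is known when both source and observation are far from the scatterer [CV]. These results do not give stability of nontrapping order for the shapes and observations considered here.

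### 1.3 New results

One part of the main theorem uses two conditions.

**(S)** Some strictly positive finite linear combination $\psi$ of the functions $\beta_j\psi_j$ satisfies $\operatorname{Lip}\log(\psi/r_0)<1$.

**(O)** Either $\alpha=1$, or $\mathcal Ov$ depends only on the values of $v$ outside a fixed neighbourhood of $\partial D_{r_0}$.

Condition (S) says that the prior can approximately dilate the mean shape. It holds if $r_0$ is constant and the expansion contains a constant mode. It also holds for every $r_0\in C^1$ if all Fourier modes or spherical harmonics occur, because their span is dense in $C^1$. Under (S), the tube of [KS] contains a neighbourhood of $\partial D_{r_0}$. Thus (O) then admits every observation operator admitted in [KS].

**Theorem 1.** The posterior is well defined for all $\alpha,n>0$, and the following bounds hold.

**(a)** If $n\le1\le\alpha$, then for every prior (1), every $\mathcal O$ and every $k\ge1$,
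$$L(\infty)\le C\lambda^{-1}N .$$

**(b)** Let $\alpha,n>0$ be arbitrary, and assume (S) and (O). Then for **every** $k\ge1$ and $\gamma>0$,
$$L(\gamma)\le\lambda^{-1}(\gamma+CN)+C\lambda^{-1/2}.$$

**(c)** Let $\alpha,n>0$, the prior (1) and $\mathcal O$ be arbitrary, and let $u^i$ be a plane wave of fixed direction. Let $s\in(2/3,1)$, $k_0\ge1$ and $\varepsilon\in(0,1)$. For all $k\in[k_0,k_0+1]$ outside a set of measure at most $\varepsilon$, and all $\gamma>0$,
$$L(\gamma)\le\lambda^{-1}(\gamma+C\varepsilon^{-1/s}N)+2\lambda^{-1/2}.$$

The constants depend on $d,a,R,\alpha,n$. In (b) they also depend on the prior and on the neighbourhood in (O), and in (c) on $s$. They depend on nothing else.

**Theorem 2 (linear growth is optimal).** Let $n\le1\le\alpha$ with $(\alpha,n)\ne(1,1)$, and take $u^i=e^{ikx_1}$, $K=4$, $\Sigma=I$. For suitable $a,R$ there is a prior (1), with smooth radii and satisfying (S), with the following property. For every $\gamma>0$ there is $c>0$ such that, for every large $k$, some $\mathcal O$ with $\|\mathcal O\|_k\le1$ has
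$$L_H(\gamma)\ge ck,\qquad L_W(\gamma)\ge ck .$$

**Theorem 3 (exceptional wavenumbers occur).** Take $d=3$, $\alpha=1$, $u^i=e^{ikx_1}$, $K=2$, $\Sigma=I$. There are $n>1$, a prior (1), wavenumbers $k_m\to\infty$ and observation operators with $\|\mathcal O^{(m)}\|_{k_m}\le1$ such that, for every $\gamma>0$ and all large $m$,
$$L_H(\gamma)\ge e^{k_m}.$$

Part (a) removes from (2) the exponential factor, the bound on the data, the $C^{2,1}$ hypothesis and the excluded tube. It follows quickly from known tools. The main new results are parts (b) and (c), which remove the nontrapping hypothesis, and the two lower bounds. Theorem 3 shows that neither (S) in (b) nor the exceptional set in (c) can simply be deleted.

Like (2), all these statements concern the worst case over data and over observation operators of given norm. The operators in Theorems 2 and 3 depend on $k$. For fixed observations given by integration against $L^2$ functions, $N$ is bounded for plane waves, so (b) gives a constant independent of $k$ despite trapping.

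## 2. Stability without the reciprocal evidence

**Lemma 4.** Let $\mathcal G:X\to\mathbb R^K$ be measurable.

1. If $|\mathcal G|\le M$ almost surely, then $L(\infty)\le M/\lambda$.
2. If $\mu_0(|\mathcal G|\le M)\ge p>0$, then
$$L(\gamma)\le\lambda^{-1}(\gamma+M)+\lambda^{-1/2}\sqrt{2\log(1/p)}.$$
3. If $\Sigma=I$, $|\delta|<\gamma$, $|v|=1$ and $F$ is Lipschitz, then
$$8L_H(\gamma)^2\ge\operatorname{Var}_\delta(v\cdot\mathcal G),\qquad \operatorname{Lip}(F)\,L_W(\gamma)\ge|\operatorname{Cov}_\delta(F,v\cdot\mathcal G)|.$$

Here the subscript $\delta$ refers to $\mu^\delta$.

*Proof.* Put $g=\Sigma^{-1/2}\mathcal G$ and $y=\Sigma^{-1/2}\delta$. The posterior density is $p_y=Z^{-1}e^{-|y-g|^2/2}$, with $0<Z\le1$. All derivatives of a Gaussian are bounded, so $y\mapsto\sqrt{p_y}$ is $C^1$ into $L^2(\mu_0)$. For a unit vector $v$ we have $\partial_vp_y=p_y\,v\cdot(g-\mathbb E_\delta g)$. Hence
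$$\|\partial_v\sqrt{p_y}\|_{L^2}^2=\tfrac14\operatorname{Var}_\delta(v\cdot g),\qquad \partial_v\mathbb E_\delta F=\operatorname{Cov}_\delta(F,v\cdot g). \tag{3}$$
Together with Kantorovich duality, this proves 3.

Let $\sigma(\delta)^2=\max_{|v|=1}\operatorname{Var}_\delta(v\cdot g)$. A 1-Lipschitz function $F$ satisfies $|F-F(r_0)|\le\beta$ on $X$. Integrating (3) along segments therefore gives
$$L(\gamma)\le\lambda^{-1/2}\sup_{|\delta|\le\gamma}\sigma(\delta).$$
This proves 1.

For 2, nonnegativity of the relative entropy $\mathbb E_\delta\log p_y$ gives
$$\sigma(\delta)^2\le\mathbb E_\delta|g-y|^2\le2\log(1/Z).$$
Finally, $Z\ge p\exp(-(\gamma+M)^2/(2\lambda))$. ∎

The bound by $2\log(1/Z)$ is known in the theory of Gaussian mixtures; see [JZ, Lemma A.1] and [SG, Lemma F.1]. It allows us to control the forward map only on a set of shapes whose probability is bounded below.

## 3. The forward problem and Theorem 1(a)

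For $\varrho\ge R$, let $T_z:H^{1/2}(\partial B_\varrho)\to H^{-1/2}(\partial B_\varrho)$ be the outgoing Dirichlet-to-Neumann map at wavenumber $z$. We use the following standard facts [Ne, §2.6; MeS, §3; DZ, Ch. 4].

- $T_z$ is holomorphic near $\{\operatorname{Re}z>0,\ \operatorname{Im}z\ge0\}$.
- $\operatorname{Re}\langle T_kv,v\rangle\le0$ for $k>0$.
- For $\operatorname{Im}z>0$, the outgoing extension $\tilde v$ decays, and $-\langle T_zv,v\rangle=\int_{|x|>\varrho}(|\nabla\tilde v|^2-z^2|\tilde v|^2)$.

The last fact and continuity give
$$\operatorname{Im}\big(z^{-1}\langle T_zv,v\rangle\big)\ge0\qquad(\operatorname{Re}z>0,\ \operatorname{Im}z\ge0). \tag{4}$$

On $H=H^1(B_\varrho)$ define
$$\mathfrak a_{r,z}(u,v)=\int_{B_\varrho}(\alpha_r\nabla u\cdot\nabla\bar v-z^2n_ru\bar v)-\langle T_zu,v\rangle .$$
Let $A_{r,z}:H\to H'$ be the associated operator into the antidual. For $k>0$, the operator $A_{r,k}$ is invertible, by Gårding's inequality and uniqueness for the Lipschitz transmission problem [MS, Lemma 2.2].

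Fix $\chi\in C_c^\infty(B_R)$ equal to 1 near $\overline{B_a}$. Then $w_r=u_r+\chi u^i$ satisfies
$$A_{r,k}w_r=f:=-2\nabla\chi\cdot\nabla u^i-u^i\Delta\chi,\qquad |\mathcal G(r)-\mathcal O(w_r)|\le CN. \tag{5}$$
By interior regularity for $u^i$,
$$\|f\|_{L^2}\le k^{-1}\|f\|_k\le C\|u^i\|_k. \tag{6}$$

**Lemma 5.** Give $\mathcal R$ the uniform metric. Then $(r,k)\mapsto A_{r,k}^{-1}$ is locally bounded and strongly continuous on $\mathcal R\times(0,\infty)$.

*Proof.* Let $(r_j,k_j)\to(r,k)$, and write $A_j,A$ for the corresponding operators. The coefficients converge boundedly and almost everywhere. Thus $A_j\to A$ and $A_j^*\to A^*$ strongly.

Suppose $\|v_j\|_H=1$ and $A_jv_j\to0$ along a subsequence. Every weak limit $v$ satisfies $Av=0$, so $v=0$. By compactness, $v_j\to0$ in $L^2$. This contradicts the uniform Gårding inequality.

Hence the $A_j^{-1}$ are bounded, and $A_j^{-1}-A^{-1}=A_j^{-1}(A-A_j)A^{-1}\to0$ strongly. ∎

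In particular, $\mathcal G$ is continuous and the posterior is always well defined.

Now suppose $n\le1\le\alpha$. Moiola and Spence [MS, Theorem 3.1] proved that, for star-shaped Lipschitz scatterers, $k\ge1$ and sources supported in $B_R$,
$$\|A_{r,k}^{-1}f\|_k\le C(d,R,\alpha,n)\|f\|_{L^2}.$$
With (5) and (6), this gives
$$\|u_r\|_k\le C\|u^i\|_k\qquad(r\in\mathcal R). \tag{7}$$
Lemma 4(1) now proves Theorem 1(a).

## 4. Fractional moments and Theorem 1(c)

Fix $s\in(2/3,1)$. For a curve $f_t$ in a Hilbert space, $t\in[-1,1]$, let $[f]$ be the sum of its supremum norm and its Lipschitz constant.

The first half of the next proof is Kolmogorov's classical argument, familiar from the fractional moment method for random operators [AM].

**Lemma 6.** Let $H$ be a Hilbert space and $\mathbb D_+=\{|z|\le2,\ \operatorname{Im}z\ge0\}$. Suppose $B_z:H\to H'$ is norm-continuous on $\mathbb D_+$, holomorphic inside, and invertible for real $z$. Suppose also that
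$$-\operatorname{Im}\langle B_zv,v\rangle\ge M^{-1}\operatorname{Im}z\,\|v\|^2 .$$
Then, for Lipschitz curves of sources $f_t\in H'$ and of bounded linear functionals $\ell_t$,
$$\int_{-1}^1|\ell_t(B_t^{-1}f_t)|^s\,dt\le C_s\big(M[\ell][f]\big)^s .$$

*Proof.* Identify $H'$ with $H$. By the Lax–Milgram lemma, $B_z$ is invertible throughout $\mathbb D_+$, and $\|B_i^{-1}\|\le M$. For $h\in H$, the function $F(z)=(B_z^{-1}h,h)$ has nonnegative imaginary part.

For $\eta>0$, the function $\operatorname{Re}(\eta-iF)^s$ is continuous on $\mathbb D_+$, harmonic inside, and at least $\cos(\pi s/2)|F|^s$. Harmonic measure from $i$ dominates a constant multiple of Lebesgue measure on $[-1,1]$. Letting $\eta\to0$ gives
$$\int_{-1}^1|F(t)|^sdt\le C_s|F(i)|^s\le C_s(M\|h\|^2)^s .$$
Polarisation, homogeneity and the inequality $|\sum c_j|^s\le\sum|c_j|^s$ prove the lemma for constant curves.

Extend general curves by reflection to period 4, and write $f_t=\sum_j\hat f_je^{i\pi jt/2}$. By the inequalities of Hölder and Bessel,
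$$\sum_j\|\hat f_j\|^s\le\Big(\sum_j(1+j^2)\|\hat f_j\|^2\Big)^{s/2}\Big(\sum_j(1+j^2)^{-s/(2-s)}\Big)^{1-s/2}\le C_s[f]^s .$$
The last series converges because $s>2/3$. Expand $\ell_t$ in the same way, apply the constant case to each pair of coefficients, and sum. ∎

**Reduction to one functional.** It suffices to prove the moment bounds below with $\mathcal O$ replaced by one complex-linear functional $\ell$. Indeed, let $\xi$ be a standard Gaussian vector in $\mathbb R^K$, and write $\xi\cdot\mathcal O=\operatorname{Re}\ell_\xi$. Then
$$\mathbb E|\xi\cdot\mathcal Ov|^s=c_s|\mathcal Ov|^s,\qquad \mathbb E\|\ell_\xi\|^s\le\|\mathcal O\|_k^s .$$
Moreover, $\ell_\xi$ inherits (O) from $\mathcal O$.

*Proof of Theorem 1(c).* Give $H=H^1(B_R)$ the norm $\|\cdot\|_{k_0}$. Set
$$\kappa=k_0+\tfrac12(1+z),\qquad B_z=(k_0/\kappa)A_{r,\kappa}.$$
By (4),
$$-\operatorname{Im}\langle B_zv,v\rangle\ge k_0\operatorname{Im}\kappa\int\big(\alpha_r|\kappa|^{-2}|\nabla v|^2+n_r|v|^2\big)\ge\frac{c\operatorname{Im}z}{k_0}\|v\|_{k_0}^2 .$$
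For a plane wave and real $\kappa$, the source $(k_0/\kappa)f$ and its $\kappa$-derivative are $O(k_0)$ in $L^2$, hence $O(1)$ in $H'$. Lemma 6 and (5) give, uniformly in $r$,
$$\int_{k_0}^{k_0+1}|\mathcal G(r)|^s\,dk\le C(k_0\|\mathcal O\|_{k_0})^s .$$
On this interval $N\asymp k_0\|\mathcal O\|_{k_0}$. Integrate against $\mu_0$ and apply Markov's inequality, first in $k$ and then in $r$. Outside a set of wavenumbers of measure at most $\varepsilon$, we get
$$\mu_0(|\mathcal G|\le C\varepsilon^{-1/s}N)\ge\tfrac12 .$$
Lemma 4(2) finishes the proof. ∎

## 5. Every wavenumber: Theorem 1(b)

We now keep $k$ fixed and average over shape changes of the size of one wavelength.

**Proposition 7.** Assume (S) and (O). There are $\eta>0$, $k_1$ and $C$ such that, whenever $\|r-r_0\|_{C^{0,1}}\le\eta$ and $k\ge k_1$,
$$\int_{-1}^1|\mathcal G(r+t\psi/k)|^s\,dt\le CN^s .$$

The proof uses complex shape deformations, as in [HSS]. The additional point is that the deformation can be chosen to be dissipative. Looking for a monotone direction in the random parameters is in the spirit of Klopp's method for Wegner estimates [Kl].

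*Proof.* Throughout, $\eta$ is small, $k_1$ is large, and constants are uniform in $r$ and $k$.

**Step 1: the deformation.** Put $h=\log(\psi/r)$. By (S), $|h|\le C$ and $\operatorname{Lip}h\le\theta_0<1$.

Choose $\omega\in C_c^\infty(0,\infty)$ with $0\le\omega\le1$ and $\omega=1$ on $[\frac12\min r_0,a]$. We can make $\sup_\rho|\rho\omega'(\rho)|$ as small as we wish by letting $\omega$ vary slowly in $\log\rho$. Then
$$q(x)=\exp\big(\omega(|x|)\,h(x/|x|)\big)$$
is Lipschitz and satisfies
$$C^{-1}\le q\le C,\qquad|\nabla q|\le C,\qquad|x||\nabla q|\le\theta q\quad\text{for a fixed }\theta<1. \tag{8}$$
Choose $\varrho\ge R+2$ so that $q=1$ for $|x|\ge\varrho-1$.

For small real $\tau$, the map $\Phi_\tau(x)=(1+\tau q(x))x$ is bi-Lipschitz. It maps $D_r$ onto $D_{r+\tau\psi}$ and $B_\varrho$ onto $B_{(1+\tau)\varrho}$. Define
$$F_\tau=D\Phi_\tau,\qquad J_\tau=\det F_\tau,\qquad M_\tau=J_\tau F_\tau^{-1}F_\tau^{-T},\qquad p_\tau=(1+\tau q)^{-(d-1)/2}.$$

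Write $w_{r+\tau\psi}\circ\Phi_\tau=p_\tau\hat w_\tau$, and transform test functions in the same way. Equation (5), posed on $B_{(1+\tau)\varrho}$, becomes
$$\mathfrak b_\tau(\hat w_\tau,v)=\int_{B_\varrho}(f\circ\Phi_\tau)J_\tau p_\tau\bar v\qquad(v\in H), \tag{9}$$
where $H=H^1(B_\varrho)$ carries the norm $\|\cdot\|_k$, and
$$\mathfrak b_\tau(u,v)=\mathfrak e_\tau(u,v)-(1+\tau)^{-1}\langle T_{k(1+\tau)}u,v\rangle,$$
$$\mathfrak e_\tau(u,v)=\int_{B_\varrho}\big(\alpha_rM_\tau\nabla(p_\tau u)\cdot\nabla(p_\tau\bar v)-k^2n_rJ_\tau p_\tau^2u\bar v\big).$$
The form $\mathfrak b_\tau$ defines an invertible operator for small real $\tau$. The formula for $\mathfrak e_\tau$ is holomorphic and uniformly bounded in a complex disc independent of $k$. It is Hermitian for real $\tau$.

**Step 2: dissipativity.** The derivatives at $\tau=0$ are
$$\dot J=dq+x\cdot\nabla q,\qquad \dot M=(\dot J-2q)I-x\otimes\nabla q-\nabla q\otimes x,\qquad\dot p=-\tfrac{d-1}2q .$$
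Put $E=(x\cdot\nabla q)I-x\otimes\nabla q-\nabla q\otimes x$. Then
$$\dot{\mathfrak e}_0(v,v)=\int\Big(\alpha_r(E-qI)\nabla v\cdot\nabla\bar v-k^2n_r(q+x\cdot\nabla q)|v|^2-(d-1)\alpha_r\operatorname{Re}(v\nabla q\cdot\nabla\bar v)\Big).$$
The eigenvalues of $E$ are among $\pm|x||\nabla q|$ and $x\cdot\nabla q$. By (8), the first two terms contribute at most $-c\|v\|_k^2$. The last is $O(k^{-1})\|v\|_k^2$.

Cauchy's estimate for the second derivative now gives, for large $k$ and a smaller $c$,
$$\operatorname{Re}\partial_\tau\mathfrak e_\tau(v,v)\le-c\|v\|_k^2\qquad(|\tau|\le2/k).$$
Integrate vertically from the real axis, and use (4) for the boundary term. We obtain
$$-\operatorname{Im}\mathfrak b_{z/k}(v,v)\ge ck^{-1}\operatorname{Im}z\,\|v\|_k^2\qquad(z\in\mathbb D_+).$$
Thus Lemma 6 applies to $\mathfrak b_{z/k}$, with $M=Ck$.

**Step 3: the source.** For $g\in H^1(\mathbb R^d)$, the chain rule and a change of variables show that the $L^2$-valued curve $t\mapsto g\circ\Phi_{t/k}$ satisfies
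$$[g\circ\Phi_{\cdot/k}]\le C\big(\|g\|_{L^2}+k^{-1}\|\nabla g\|_{L^2}\big)\le Ck^{-1}\|g\|_k. \tag{10}$$
By (6), the right side of (9) with $\tau=t/k$ is therefore a curve in $H'$ with
$$[f]\le Ck^{-1}\|u^i\|_k.$$

**Step 4: the observation.** Let $\ell$ satisfy (O). There is $g\in H^1(\mathbb R^d)$ with $\|g\|_k\le\|\ell\|$ such that
$$\ell(v)=\int_{\mathbb R^d}(\nabla g\cdot\nabla v+k^2gv)\qquad(v\in H^1(\mathbb R^d)).$$
Choose a fixed $\zeta\in C_c^\infty(B_{R+1})$ with $\ell(v)=\ell(\zeta v)$ for all $v$. If $\alpha\ne1$, condition (O) lets us take $\zeta=0$ near all the interfaces $\partial D_{r+t\psi/k}$ under consideration.

Write $r'=r+t\psi/k$ and $w=w_{r'}$. In both cases of (O), we have $-\Delta w=k^2(n_{r'}/\alpha_{r'})w+f$ near $\operatorname{supp}\zeta$. Hence
$$\ell(w)=\int g\Big(k^2\big(1+\tfrac{n_{r'}}{\alpha_{r'}}\big)\zeta w-2\nabla\zeta\cdot\nabla w-w\Delta\zeta\Big)+\int g\zeta f .$$
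The last integral has modulus at most $C\|\ell\|\|u^i\|_k$. With $\tau=t/k$, the first equals $\ell_t(\hat w_\tau)$, where
$$\begin{aligned}\ell_t(v)={}&\int\Big(k^2\big(1+\tfrac{n_r}{\alpha_r}\big)(g\zeta)\circ\Phi_\tau-(g\Delta\zeta)\circ\Phi_\tau\Big)p_\tau v\,J_\tau\\&-2\int\big((g\nabla\zeta)\circ\Phi_\tau\big)\cdot F_\tau^{-T}\nabla(p_\tau v)\,J_\tau .\end{aligned}$$
The discontinuous coefficient no longer depends on $t$. Applying (10) to $g\zeta$, $g\Delta\zeta$ and $g\nabla\zeta$ shows that this curve satisfies $[\ell]\le C\|\ell\|$.

Therefore $M[\ell][f]\le C\|\ell\|\|u^i\|_k$. Lemma 6 and (5) prove the proposition. ∎

*Proof of Theorem 1(b).* Take $s=3/4$ and write $\psi=\sum_{j\le J}c_j\beta_j\psi_j$. Enlarge $J$, setting the new $c_j$ to zero, and choose $b\in(0,1/2)$ so that
$$b\beta+\sum_{j>J}|\beta_j|\le\eta .$$
Let $\Omega_b=\{|Y_j|\le b\text{ for }j\le J\}$. Proposition 7 applies to every radius in this event.

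For large $k$ and $|t|\le1$, the translate of $\Omega_b$ by $(tc_j/k)_{j\le J}$ lies in $[-1,1]^{\mathbb N}$ and contains $\Omega_{b/2}$. Translation invariance of Lebesgue measure in the first $J$ coordinates gives
$$2\int_{\Omega_{b/2}}|\mathcal G(r)|^s\,d\mathbb P\le\int_{\Omega_b}\int_{-1}^1|\mathcal G(r+t\psi/k)|^s\,dt\,d\mathbb P\le CN^s .$$
By Markov's inequality,
$$\mu_0(|\mathcal G|\le C'N)\ge\tfrac12(b/2)^J,$$
and the right side is independent of $k$. Apply Lemma 4(2).

On the remaining bounded range of $k$, Lemma 5 and compactness of $X$ give $|\mathcal G|\le CN$ everywhere, and Lemma 4(1) applies. ∎

## 6. Proof of Theorem 2

Write $x=(x_1,x')$. Choose a smooth convex body with radial function $r_0$ whose intersection with the cylinder $\{|x'|<1\}$ is $(-1,1)\times\{|x'|<1\}$. Let $r=hr_0$, with $h$ uniform on $I=[1-\eta,1+\eta]$. For small $\eta<1/4$, this is a prior (1) satisfying (S). Take $a>2\max r_0$ and $R=a+2$, and write $u_h$ for the scattered field. All error terms below are uniform in $h$.

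**Step 1: reduction to a slab.** Fix a real $\chi_0\in C_c^\infty(\{|x'|<1/2\})$ with integral 1. Put
$$U(x_1)=\int\chi_0(x')\,u_h^T(x_1,x')\,dx' .$$
On the support of $\chi_0$ the coefficients depend only on $x_1$, so
$$(\alpha_rU')'+k^2n_rU=-\alpha_r\int u_h^T\,\Delta_{x'}\chi_0\,dx'. \tag{11}$$
By (7), applied on a larger ball, the right side is $O(1)$ in $L^2(-R,R)$.

We claim that
$$(\partial_1\mp ik)(U-e^{ikx_1})=O(1)\quad\text{at }x_1=\pm R. \tag{12}$$
Multiply $u_h$ by a smooth cutoff that vanishes near $\overline{B_a}$ and equals 1 outside $B_{a+1}$. By (7), the product is the free outgoing potential of a source supported in $\overline{B_{a+1}}$ with $L^1$ norm $O(k)$.

Weyl's formula for the outgoing fundamental solution is
$$\frac{i}{2(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\frac{e^{i\xi\cdot x'+i\kappa_\xi|x_1|}}{\kappa_\xi}\,d\xi,\qquad\kappa_\xi=\sqrt{k^2-|\xi|^2},\quad\operatorname{Re}\kappa_\xi,\operatorname{Im}\kappa_\xi\ge0 .$$
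It bounds the left side of (12) by
$$Ck\int|\hat\chi_0(\xi)|\frac{|\kappa_\xi-k|}{|\kappa_\xi|}\,d\xi\le C\int\frac{|\hat\chi_0(\xi)||\xi|^2}{|k-|\xi||^{1/2}}\,d\xi\le C .$$
This proves (12).

In the variables $(U,\alpha_rU'/k)$, equation (11) has a uniformly bounded propagator and forcing $O(1/k)$ in $L^1$. Thus $U$ is within $O(1/k)$ of a homogeneous solution, in these variables. By (12), that solution has incoming amplitudes $1+O(1/k)$ from the left and $O(1/k)$ from the right.

Set $\nu=\sqrt{n/\alpha}<1$, $z=\alpha\nu$ and $\rho=(1-z)/(1+z)\in(-1,1)$. Matching at $x_1=\pm h$ gives
$$U=A(h)e^{i\nu kx_1}+B(h)e^{-i\nu kx_1}+O(1/k)\qquad(|x_1|<h),$$
where
$$A(h)=\frac2{1+z}\,\frac{e^{i(\nu-1)kh}}{1-\rho^2e^{4i\nu kh}},\qquad B(h)=-\rho A(h)e^{2i\nu kh}.$$
On each side of the slab, $U$ is a combination of $e^{\pm ikx_1}$ with bounded coefficients, up to $O(1/k)$.

For real $\phi\in C_c^\infty(-2,2)$, define
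$$\ell_\phi(u)=k\int\phi(x_1)\chi_0(x')e^{-i\nu kx_1}u\,dx .$$
Its dual norm is $O(1)$. Integrating the oscillating terms by parts yields
$$\ell_\phi(u_h)=kA(h)\int_{-h}^h\phi+O(1). \tag{13}$$

**Step 2: a posterior with two separated clusters.** Divide $I$ into consecutive thirds $I_1,I_0,I_2$. Every smooth function on $I$ has the form $h\mapsto\int_{-h}^h\phi$. So we can choose $\phi_1,\phi_2$ such that $m_j(h)=\int_{-h}^h\phi_j$ satisfy:

- $m_1\ge1$ and $m_2=0$ on $I_1$;
- $m_1=0$ and $m_2\ge1$ on $I_2$;
- $\max(m_1,m_2)\ge4$ on $I_0$;
- $m_j=1$ on a subinterval of $I_j$, for $j=1,2$.

For $\vartheta\in[1/2,2]$, equation (13) gives
$$G(h):=(\vartheta\ell_{\phi_1}(u_h),\ell_{\phi_2}(u_h))=kA(h)\,(\vartheta m_1(h),m_2(h))+O(1)$$
in $\mathbb C^2=\mathbb R^4$.

The function $|A|$ has period $\pi/(2\nu k)$, and its minimum $A_0>0$ is independent of $k$. Also $|A'|\le Ck$. For large $k$, choose $h_j$ in the middle half of the subinterval where $m_j=1$, with $|A(h_j)|=A_0$. For a constant $b$ to be fixed, put
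$$\Lambda=kA_0,\qquad v=(0,A(h_2)/A_0),\qquad\mathcal E=\tfrac12|G|^2-b\,G\cdot v,\qquad S=\{h\in I_2:G\cdot v\ge\Lambda/2\}.$$
With $C$ independent of $b$ and $\vartheta$, we have for large $k$
$$\begin{aligned}\mathcal E&\le\tfrac12\Lambda^2-b\Lambda+C(k+b)&&\text{if }|h-h_2|\le k^{-2},\\ \mathcal E&\ge\tfrac12\Lambda^2-\tfrac12b\Lambda-Ck&&\text{on }I_2\setminus S,\\ \mathcal E&\ge\Lambda^2&&\text{on }I_0 .\end{aligned}$$
Fix $b$ with $bA_0/2>2C+1$. Then fix $\varepsilon>0$ so small that
$$\mathcal O=\varepsilon(\vartheta\ell_{\phi_1},\ell_{\phi_2}),\qquad\delta=\varepsilon bv$$
satisfy $\|\mathcal O\|_k\le1$ and $|\delta|<\gamma$.

The posterior density is proportional to $e^{-\varepsilon^2\mathcal E}$. By the three inequalities, the posterior mass outside $I_1\cup S$ is $O(k^2e^{-\varepsilon^2k})$, uniformly in $\vartheta$.

If $\vartheta=2$, then $\mathcal E\ge\Lambda^2$ on $I_1$, so the mass of $I_1$ tends to 0. If $\vartheta=1/2$, then $\mathcal E\le\Lambda^2/8+O(k)$ for $|h-h_1|\le k^{-2}$, whereas $\mathcal E\ge\Lambda^2/2-O(k)$ outside $I_1$. So the mass of $I_1$ tends to 1. By continuity, some $\vartheta$ makes this mass exactly $1/2$.

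Fix a Lipschitz function $F:I\to[0,1]$ equal to 0 on $I_1$ and to 1 on $I_2$. It is also a Lipschitz function of $r=hr_0$. We have $G\cdot v=O(1)$ on $I_1$, $G\cdot v\ge\Lambda/2$ on $S$, and $|G|=O(k)$ everywhere. Hence
$$\operatorname{Cov}_\delta(F,G\cdot v)\ge\big(\tfrac14-o(1)\big)\tfrac\Lambda2-O(1)\ge ck .$$
By Cauchy–Schwarz, the standard deviation of $G\cdot v$ is also at least $ck$. Lemma 4(3) gives both lower bounds. ∎

## 7. Proof of Theorem 3

We put a random dent near the pole of a ball. It moves an equatorial resonance by much more than the width of the resonance, but by too little to make the field small.

Let $n=\nu^2$ and $\epsilon=\nu^{-3/4}$, where $\nu$ is large and fixed. With $\vartheta$ the angle from the positive $x_3$-axis, take
$$r=1-\tfrac t4(\epsilon-\vartheta)_+,\qquad t\text{ uniform on }[0,1].$$
This is a prior (1); take $a=2$ and $R=3$. Let $E_t=B_1\setminus D_r$.

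Let $m$ be an integer and $k\in[m/\nu,2m/\nu]$. In this section $c,C$ are absolute constants, and estimates hold for $m\ge m_0(\nu)$. Unlabelled norms of functions are $L^2(B_1)$ norms.

**Step 1: the equation in one angular sector.** For the outgoing spherical Hankel functions, the Wronskian identity gives
$$\frac{kh_l'(k)}{h_l(k)}=-b_l+\frac{i}{k|h_l(k)|^2},\qquad b_l\in\mathbb R.$$
The finite expansions in [DLMF, §10.49] give
$$|h_l(k)|^2=\sum_{j=0}^l\frac{(2j)!\,(l+j)!}{4^j(j!)^2(l-j)!}\,k^{-2j-2},\qquad|h_l(k)|\le k^{-1}(1+l/k)^l .$$
Thus $b_l$ is the mean of $j+1$, weighted by the terms of this sum. So $1\le b_l\le l+1$. The ratio of the weights for $l+1$ and $l$ increases with $j$, so $b_l$ increases with $l$. The last term of the sum and the upper bound give
$$|h_l(k)|\ge(c\nu)^l\quad(l\ge m),\qquad|h_m(k)|\le(C\nu)^m. \tag{14}$$

Let $H$ be the subspace of $H^1(B_1)$ with azimuthal dependence $e^{im\varphi}$. Write $v_l$, $l\ge m$, for the coefficients of $v|_{\partial B_1}$ in the orthonormal spherical harmonics $Y_l^m$. Define
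$$P(u,v)=\int_{B_1}\nabla u\cdot\nabla\bar v+\sum_lb_lu_l\bar v_l,\qquad\Gamma(u,v)=\sum_l\frac{u_l\bar v_l}{k|h_l(k)|^2},$$
$$S_t(u,v)=P(u,v)-k^2\nu^2(u,v)+k^2(\nu^2-1)\int_{E_t}u\bar v .$$
The scatterer is axisymmetric. So the component $U\in H$ of the total field satisfies
$$S_t(U,v)-i\Gamma(U,v)=F(v):=-\frac{4\pi i}k\sum_{l\ge m}\frac{i^l\,\overline{Y_l^m(e_1)}}{h_l(k)}\,\bar v_l. \tag{15}$$
Here $F$ represents $(\partial_{|x|}-T_k)u^i$, computed from the plane wave expansion and the Wronskian. By (14) and $4\pi|Y_l^m|^2\le2l+1$, the norms relative to $H^1$ satisfy
$$\|F\|\le(C/\nu)^m,\qquad\|\Gamma\|\le(C/\nu)^{2m}. \tag{16}$$

**Step 2: the lowest mode of $P$.** Let $z_1<z_2<\cdots$ be the positive zeros of the spherical Bessel function $j_m$. Since $z_1\sim m$, we have $z_1\le2m$. The product formula gives
$$q(x):=\frac{xj_m'(x)}{j_m(x)}=m-\sum_i\frac{2x^2}{z_i^2-x^2}.$$
In degree $l=m$, the eigenvalues of $P$ are the squares of the positive roots of $q=-b_m$. Exactly one root $\xi$ lies in $(0,z_1)$.

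The angular part of $P$ gives $\xi^2\ge m(m+1)$. The first term of the sum gives
$$z_1^2-\xi^2\ge\frac{2\xi^2}{m+b_m}\ge m.$$
In degrees $l>m$, all eigenvalues are at least $\xi^2+2m$, because $b_l\ge b_m$ and $l(l+1)\ge m(m+1)+2m$. Thus the normalised lowest eigenfunction $\phi=\phi_0(|x|)Y_m^m$ satisfies
$$P(v,v)\ge(\xi^2+m)\|v\|^2\qquad(v\perp\phi). \tag{17}$$

We have $|\rho\phi_0'(\rho)/\phi_0(\rho)|=|q(\xi\rho)|\le m+1$ for $0<\rho\le1$. Also $\int|\phi|^2|x|^{-2}\le\xi^2/(m(m+1))\le4$, so at least three quarters of the mass of $|\phi|^2$ lies in $|x|\ge1/4$. Consequently
$$c^m\le|\phi_0|\le C^m\quad\text{on }[1/4,1].$$
Since $|Y_m^m|\asymp m^{1/4}\sin^m\vartheta$, these bounds and (14) give
$$t(c\epsilon)^{2m}\le\int_{E_t}|\phi|^2\le t(C\epsilon)^{2m},\qquad A:=|F(\phi)|\ge(c/\nu)^m. \tag{18}$$
Choose the phase of $\phi$ so that $F(\phi)=A$. Then $\phi$ depends continuously on $k$.

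The continuous function $\Theta(k)=\xi^2-k^2\nu^2$ is at least $m$ at $k=m/\nu$ and at most $-m$ at $k=2m/\nu$. From now on we consider only $k$ with $|\Theta|\le1$.

**Step 3: a scalar equation.** By (17), for $v\perp\phi$,
$$S_0(v,v)\ge\|v\|^2,\qquad\|v\|_{H^1}^2\le CmS_0(v,v)\le CmS_t(v,v). \tag{19}$$
Let $\phi_t=\phi+v_t$ minimise $S_t(\phi+v,\phi+v)$ over $v\perp\phi$. The minimum is $\Theta_t=\Theta+s_t$, where
$$s_t=\min_{v\perp\phi}\Big(S_0(v,v)+k^2(\nu^2-1)\int_{E_t}|\phi+v|^2\Big).$$
By (19) for the lower bound, and the choice $v=0$ for the upper bound,
$$\tfrac12\int_{E_t}|\phi|^2\le s_t\le4m^2\int_{E_t}|\phi|^2.$$
Hence, for suitable $\Delta_-=(c\epsilon)^{2m}$ and $\Delta_+=(C\epsilon)^{2m}$,
$$8t\Delta_-\le s_t\le\tfrac12t\Delta_+,\qquad\|v_t\|_{H^1}\le(C\epsilon)^m,\qquad\|\phi_t\|_{H^1}\le Cm. \tag{20}$$

Put $g=(U,\phi)$. Then $U-g\phi_t\perp\phi$, and $\phi_t$ is $S_t$-orthogonal to $\phi^\perp$. Test (15) with $U-g\phi_t$, use (19), and absorb the $\Gamma$ term by (16). This gives
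$$\|U\|_{H^1}\le Cm(|g|+\|F\|).$$
Testing (15) with $\phi_t$ then gives
$$\Theta_tg=A+F(v_t)+O\big(m^2\|\Gamma\|(|g|+\|F\|)\big).$$

Recall that $\epsilon=\nu^{-3/4}$. If $\nu$ is large enough, (16), (18) and (20) imply
$$m^2\|\Gamma\|=o(\Delta_-),\qquad\|F\|\big(\|v_t\|_{H^1}+m^2\|\Gamma\|\big)=o(A),\qquad A/\Delta_+\ge(c\sqrt\nu)^m\ge e^{2m}.$$
Fix such a $\nu$. Uniformly in $t$ and $k$, as $m\to\infty$,
$$\big(\Theta_t+o(\Delta_-)\big)\,g=A\,(1+o(1)). \tag{21}$$

**Step 4: the posterior.** Take $\mathcal Ou=(u,\phi)_{L^2(B_1)}\in\mathbb C=\mathbb R^2$ and $\delta=-\mathcal Ou^i$. Then $\|\mathcal O\|_k\le\sqrt2/k\le1$. Also $\delta\to0$, because $|j_m(k\rho)|\le k^m/(2m+1)!!\le(C/\nu)^m$ for $\rho\le1$. The posterior density of $t$ is proportional to $e^{-|g|^2/2}$.

Choose an interval of wavenumbers on which $|\Theta|\le\Delta_+$, with $\Theta=\Delta_+$ at one endpoint and $\Theta=-\Delta_+$ at the other. By (20) and (21), $\operatorname{Re}g$ is positive for all $t$ at the first endpoint and negative for all $t$ at the second. Its posterior mean is continuous in $k$ by Lemma 5. So the mean vanishes at some $k_m$ in this interval. Fix $k=k_m$.

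The set $\{t:|\Theta_t|\ge\Delta_-\}$ has length at least $\Delta_-/\Delta_+\ge c^m$. Indeed, by (20) it contains $[1/2,1]$ if $|\Theta|\le2\Delta_-$, and it contains $[0,\Delta_-/\Delta_+]$ otherwise. On this set, (21) gives $|g|\le2A/\Delta_-$.

On the set $\{t:|\Theta_t|\le\Delta_-/5\}$, (21) gives $|g|\ge4A/\Delta_-$. This second set therefore has posterior mass at most
$$C^m\exp\big(-6(A/\Delta_-)^2\big)=o(1).$$
Outside it, $g=(1+o(1))A/\Theta_t$ and $|\Theta_t|\le\frac32\Delta_+$. So $|\operatorname{Re}g|\ge A/(2\Delta_+)$ there.

Since $\operatorname{Re}g$ has posterior mean zero, its posterior standard deviation is at least $(\frac12-o(1))e^{2m}$. As $g=\mathcal G-\delta$, Lemma 4(3) gives $L_H(\gamma)\ge e^m\ge e^{k_m}$ for all large $m$. ∎
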